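\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Inverse problems for numerical ranges]{Inverse problems for numerical ranges of compressed shifts on the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

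\begin{abstract}
A finite Blaschke product is determined by the numerical range of its compressed shift, but a rational inner function on the bidisk need not be. We prove that uniqueness returns for generic functions. Among all rational inner functions of degree at most $m$ in $z_1$, infinitely many supporting lines of the numerical range determine a generic function of degree $(m,n)$ up to reparametrization in $z_2$. The one exception is $n=1<m$, where a hidden symmetry produces exactly one more solution. We also find all possible shapes. A compact convex subset of the disk is the closed numerical range of the compressed shift of a matrix-valued rational inner function if and only if it is semialgebraic and has bounded curvature away from finitely many polygonal corners. The closed numerical ranges of banded block Toeplitz operators are exactly the compact convex semialgebraic sets.
\end{abstract}
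\maketitle

\section{Introduction}

\subsection{One-variable setting}
For a finite Blaschke product $B$, let $S_B$ be the compression of multiplication by $z$ to $H^2(\D)\ominus BH^2(\D)$. Write
\[
\W(T)=\{\langle Tf,f\rangle:\|f\|=1\},\qquad w(T)=\sup\{|\zeta|:\zeta\in\W(T)\}
\]
for the numerical range and numerical radius of an operator $T$. Gau and Wu \cite{GW} and Mirman \cite{Mi} showed that $\W(S_B)$ lies in $\D$ and has the Poncelet property: for every $\alpha\in\T$, the solutions of $zB(z)=\alpha$ are the vertices of a polygon circumscribed about it.

For these operators, both inverse problems have good answers. The first concerns uniqueness. Gau and Wu \cite{GW} proved that $\W(S_B)$ determines $B$ up to a unimodular constant. The second concerns shape. Helton and Spitkovsky \cite{HS} proved that the numerical ranges of finite matrices are the compact convex sets with rigidly convex dual. This paper treats both problems on the bidisk.

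\subsection{Two-variable setting}
Let $\Theta$ be a rational inner function on $\D^2$ of degree $(m,n)$, with $m\ge1$. The model space $\mathcal K_\Theta=H^2(\D^2)\ominus\Theta H^2(\D^2)$ splits as $\mathcal S_1\oplus\mathcal S_2$, where $\mathcal S_j$ is invariant under multiplication by $z_j$ \cite{BSV}. Bickel and Gorkin \cite{BG} introduced the compressed shift
\[
S^1_\Theta=P_{\mathcal S_2}M_{z_1}|_{\mathcal S_2}
\]
and identified it with a Toeplitz operator having a rational matrix symbol. They showed that the set
\[
\W_\Theta:=\Clos\W(S^1_\Theta)
\]
does not depend on the splitting, and that it is the closed convex hull of the numerical ranges belonging to the slices $\Theta_\tau=\Theta(\cdot,\tau)$, $\tau\in\T$. The first inverse problem is:
\begin{center}
``How much of $\Theta$ can be recovered from $\W_\Theta$?''
\end{center}

Some information is always lost. Call $\Phi$ a \emph{reparametrization} of $\Theta$ if
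\begin{equation}\label{eq:rep}
\Phi(z_1,z_2)=u(z_2)\,\Theta(z_1,b(z_2)),
\end{equation}
where $u$ and $b$ are finite Blaschke products and $b$ is nonconstant. Then $\Phi$ and $\Theta$ have the same slices up to unimodular constants, so $\W_\Phi=\W_\Theta$.

Bickel, Quertermous and Trachana \cite{BQT} found that more can be lost. Their Question~2 asks what relation between $\Theta$ and $\Phi$ is forced when the numerical ranges agree in both variables. They exhibit pairs of degree $(2,2)$ with equal numerical ranges and no apparent relation.

The second inverse problem is:
\begin{center}
``Which convex sets are numerical ranges of such operators?''
\end{center}
Bickel and Gorkin computed the boundary for one family of degree $(2,2)$. For Toeplitz operators with matrix symbols, Bebiano and Spitkovsky \cite{BS} expressed the closed numerical range through the symbol. Itz\'a-Ortiz, Mart\'inez-Avenda\~no and Nakazato \cite{IMN} showed by an example that, for a banded operator, this set need not be the numerical range of any finite matrix. We know of no earlier description of the sets that occur.

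\subsection{Outline and Main Results}
Let $\Omega_{m,n}$ be the open set of polynomials of degree at most $(m,n)$ with no zeros on $\overline{\D}^2$. Each $p\in\Omega_{m,n}$ gives a rational inner function $\tilde p/p$ of degree $(m,n)$, where $\tilde p(z)=z_1^mz_2^n\overline{p(1/\bar z_1,1/\bar z_2)}$. A statement holds for \emph{generic} $\Theta$ if it holds for all $p\in\Omega_{m,n}$ outside the zero set of a nonzero real polynomial. Let
\[
h_\Theta(t)=\max\{\re(e^{-it}\zeta):\zeta\in\W_\Theta\},\qquad t\in[0,2\pi),
\]
be the support function of $\W_\Theta$.

In Section~\ref{sec:contact}, we attach an explicit algebraic curve to $\Theta$. We call $\Theta$ \emph{regular} if this curve is smooth and projects birationally to the plane, and we show that generic functions of every degree $(m,n)$ with $m,n\ge1$ are regular. Section~\ref{sec:recover} contains a two-variable form of the Gau--Wu theorem.

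\medskip\noindent
{\bf Theorem~\ref{thm:main}.} {\it Let $\Theta$ be regular of degree $(m,n)$, with $n\ge2$ or $m=1$. Let $\Phi$ be any rational inner function with $1\le\deg_{z_1}\Phi\le m$. Then the following are equivalent: {\rm(a)} $h_\Phi(t)=h_\Theta(t)$ for infinitely many $t$; {\rm(b)} $\W_\Phi=\W_\Theta$; {\rm(c)} $\Phi$ is a reparametrization of $\Theta$.}
\medskip

Thus an arbitrarily short curved arc of the boundary determines $\Theta$. The competitor $\Phi$ may have any degree in $z_2$ and may be singular on $\T^2$. As a consequence, we answer the question of \cite{BQT} for generic functions: if $m,n\ge2$, the two numerical ranges of a generic $\Theta$ determine it up to a unimodular constant among all functions of degree at most $(m,n)$; see Corollary~\ref{cor:both}.

The remaining degrees behave differently. In Section~\ref{sec:twin}, we associate to a function $\Theta$ of degree $(m,1)$ an explicit \emph{twin} $\Theta^\dagger$ with the same numerical range, and we prove that there is no further ambiguity.

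\medskip\noindent
{\bf Theorem~\ref{thm:twin}.} {\it Let $\Theta$ be generic of degree $(m,1)$, with $m\ge2$, and let $\Phi$ be rational inner with $1\le\deg_{z_1}\Phi\le m$. Then $h_\Phi(t)=h_\Theta(t)$ for infinitely many $t$ if and only if $\Phi$ is a reparametrization of $\Theta$ or of $\Theta^\dagger$. The twin is not a reparametrization of $\Theta$.}
\medskip

Section~\ref{sec:shape} concerns shapes. As in the Sz.-Nagy--Foias theory, we allow $\Theta$ to be matrix valued. Call a compact convex set $K$ \emph{rounded} if, for some $\rho>0$, all but finitely many of its extreme points lie in closed disks of radius $\rho$ contained in $K$.

\medskip\noindent
{\bf Theorem~\ref{thm:shape}.} {\it Let $K\subset\C$ be nonempty, compact and convex.
\begin{itemize}
\item[a.] $K=\Clos\W(T_\Psi)$ for a matrix trigonometric polynomial $\Psi$ if and only if $K$ is semialgebraic.
\item[b.] $K=\Clos\W(T_\Psi)$ for an analytic matrix polynomial $\Psi$ if and only if $K$ is semialgebraic and rounded.
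\item[c.] If $K\subset\D$, then $K=\W_\Theta$ for a matrix-valued rational inner function $\Theta$ on $\D^2$ if and only if $K$ is semialgebraic and rounded.
\end{itemize}}
\medskip

Scalar functions give a strictly smaller class of sets (Remark~\ref{rem:scalar}), which we do not characterize. We also do not classify the coincidences among nonregular functions.

Several ideas in the proofs have earlier sources. The supporting lines of $\W_\Theta$ lie on the branch curve of a cover of the projective plane, so Theorem~\ref{thm:main} is a relative of Chisini's problem of recovering a cover from its branch curve \cite{Ku}. Results on that problem compare two generic covers, whereas our $\Phi$ is arbitrary, and we do not use them. We instead combine traces of differentials with the Cayley--Bacharach theorem, a method familiar from the study of gonality \cite{BDELU}. Theorem~\ref{thm:shape} uses Ahlfors functions \cite{Ah} on algebraic curves cut along an arc. Ahlfors-type functions were related to rational matrix symbols by Yakubovich \cite{Ya}, and a dividing double cover was used by Kummer and Sinn \cite{KS} to represent convex hulls of elliptic curves. Part (a) is also related to Scheiderer's theorem that convex semialgebraic subsets of the plane are spectrahedral shadows \cite{Sch}.

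\section{Rational Inner Functions \& Contact Curves}\label{sec:contact}

Until Section~\ref{sec:shape}, all inner functions are scalar valued. Write $\Theta=q/p$, where $q=\tilde p$ and $p,q$ are coprime. Let $q_m(z_2)$ be the coefficient of $z_1^m$ in $q$. The polynomial $p(0,\cdot)$ has no zeros on $\overline\D$, and $q_m(\tau)=\tau^n\overline{p(0,\tau)}$ on $\T$. We need the following results from \cite[Sections 2 and 3]{BG}.

\begin{theorem}\label{thm:BG}
There are a finite set $E_\Theta\subset\T$ and an $m\times m$ rational matrix function $H$ with no poles on $\overline\D$ such that $M:=H^*$ has the following properties.
\begin{itemize}
\item[a.] For $\tau\in\T\setminus E_\Theta$, the slice $\Theta_\tau$ is a Blaschke product of degree $m$, and $M(\tau)$ is the matrix of $S_{\Theta_\tau}$ in an orthonormal basis.
\item[b.] $S^1_\Theta$ is unitarily equivalent to $T_M$, and $\W_\Theta=\Conv\bigcup_{\tau\in\T}\W(M(\tau))$.
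\end{itemize}
\end{theorem}

\subsection{Supporting lines}
Identify an unordered pair $\{\lambda,\mu\}$ of points of $\PP^1$ with
\[
x=[x_0:x_1:x_2]=[\lambda+\mu:1:\lambda\mu]\in\PP^2.
\]
Symmetric polynomials of degree at most $m$ in each of $\lambda,\mu$ then become forms of degree $m$ in $x$. Let $V$ be the space of polynomials in one variable of degree at most $m+1$. For $a,c\in V$, define the Bezoutian
\[
[a,c](\lambda,\mu)=\frac{a(\lambda)c(\mu)-a(\mu)c(\lambda)}{\lambda-\mu}.
\]
The map $a\wedge c\mapsto[a,c]$ is an isomorphism of $\bigwedge^2V$ onto the forms of degree $m$. Set
\[
F(x,\tau)=F_\Theta(x,\tau):=[\,z\,q(z,\tau),\ p(z,\tau)\,].
\]
This has degree $m$ in $x$ and degree at most $2n$ in $\tau$. On the lines $x_2=0$ (where $\mu=0$) and $x_1=0$ (where $\mu=\infty$), it restricts to
\begin{equation}\label{eq:lines}
q(\lambda,\tau)\,p(0,\tau)\qquad\text{and}\qquad p(\lambda,\tau)\,q_m(\tau),
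\end{equation}
respectively.

For fixed $\tau$, the next identity is the known link between Bezoutians and Kippenhahn polynomials; see \cite{HMPS}. We include the short proof.

\begin{lemma}\label{lem:det}
For $\tau\in\T$,
\begin{equation}\label{eq:det}
F(x,\tau)=\tau^n|p(0,\tau)|^2\det\big(x_0I-x_1M(\tau)-x_2M(\tau)^*\big).
\end{equation}
If $\tau\notin E_\Theta$ and $\lambda\in\T$, then $F$ has $m$ simple zeros as a polynomial in $\mu$.
\end{lemma}

\begin{proof}
By continuity, assume $\tau\notin E_\Theta$. Fix $\lambda\in\T$. The equation $z\Theta_\tau(z)=\lambda\Theta_\tau(\lambda)$ has $m+1$ distinct solutions on $\T$. They are the eigenvalues of a unitary dilation $U$ of $M(\tau)$ on $\C^{m+1}$ \cite{GW}.

If $\mu\ne\lambda$ is one of them, then $F$ vanishes at $\{\lambda,\mu\}$. Also $(\lambda+\mu)I-U-\lambda\mu U^*$ has a two-dimensional kernel, so its compression to $\C^m$ is singular. Hence both sides of \eqref{eq:det} vanish at these $m$ values of $\mu$. By \eqref{eq:lines}, they agree and are nonzero at $\mu=0$. Both have degree at most $m$ in $\mu$, so they coincide.
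\end{proof}

The line $\re(e^{-it}\zeta)=h$ corresponds to the point $[2h:e^{-it}:e^{it}]$. When $|h|<1$, this point is the pair in which the line meets $\T$. Put
\[
x_\Theta(t)=[2h_\Theta(t):e^{-it}:e^{it}].
\]

\begin{lemma}\label{lem:support}
For each $t$, there is $\tau\in\T$ such that $F=\partial_\tau F=0$ at $(x_\Theta(t),\tau)$, and such that $d_xF\neq0$ there if $\tau\notin E_\Theta$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:BG}, the matrix $h_\Theta(t)I-\re(e^{-it}M(\tau))$ is positive semidefinite for all $\tau\in\T$ and is singular for some $\tau$. Its determinant has a double zero there, so \eqref{eq:det} gives the first claim. If $\tau\notin E_\Theta$, then the line supports $\W(S_{\Theta_\tau})\subset\D$, so it meets $\T$ in two distinct points. The second part of Lemma~\ref{lem:det} then gives $d_xF\ne0$.
\end{proof}

\subsection{Regular functions}
Assume $n\ge1$, and regard $F$ as a form of bidegree $(m,2n)$ on $\PP^2\times\PP^1$. The \emph{contact curve} $C$ of $\Theta$ is defined by the two partial derivatives of $F$ in the homogeneous coordinates of $\PP^1$. For finite $\tau$, its equations are
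\[
F=\partial_\tau F=0.
\]
Let $\Delta$ be the projection of $C$ to $\PP^2$. This is the zero set of the discriminant of $F$ in $\tau$, and it contains every point $x_\Theta(t)$.

We call $\Theta$ \emph{regular} if the two equations of $C$ meet transversally everywhere and the map $C\to\Delta$ is birational.

\begin{lemma}\label{lem:C}
Suppose the equations of $C$ meet transversally.
\begin{itemize}
\item[a.] $C$ is a smooth irreducible curve with canonical bundle $\OO(2m-3,4n-4)|_C$.
\item[b.] For every $\tau\in\C$, the forms $F(\cdot,\tau)$ and $\partial_\tau F(\cdot,\tau)$ have finitely many common zeros.
\item[c.] If $\Theta$ is regular, then $\Delta$ is irreducible of degree $2m(2n-1)>m$.
\end{itemize}
When $n=1$, transversality and regularity are both equivalent to the discriminant defining a smooth curve of degree $2m$.
\end{lemma}

\begin{proof}
The curve $C$ is a complete intersection of two ample divisors of bidegree $(m,2n-1)$, so it is connected. Adjunction gives (a). The bundles $\OO(0,1)$ and $\OO(1,0)$ have degrees $m^2$ and $2m(2n-1)$ on $C$. This gives (b) and (c).

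Let $n=1$. If $F(x,\cdot)\equiv0$, then the discriminant is singular at $x$. Also $C$ contains $\{x\}\times\PP^1$, so transversality fails by the above. Near any other $x$, completing the square shows that $C$ is the graph of a holomorphic function over the discriminant curve. This proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:generic}
For all $m,n\ge1$, a generic $\Theta$ of degree $(m,n)$ is regular.
\end{proposition}

\begin{proof}
Treat $p$ and $q$ as independent polynomials of degree at most $(m,n)$. The pairs $(p,\tilde p)$ form a maximal totally real subspace, so it suffices to prove regularity for $(p,q)$ outside a proper complex algebraic subset. Near $\tau=\infty$, we use $1/\tau$ as the coordinate.

First suppose $x_1x_2\ne0$. Let $A,B\in\C^2$ be the remainders of $zq(z,\tau)$ and $p(z,\tau)$ modulo $(z-\lambda)(z-\mu)$. Then $F=\pm\det(A,B)$. At each $(x,\tau)$, the linear map
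\[
(p,q)\mapsto(A,B,\partial_\tau A,\partial_\tau B)\in\C^8
\]
is onto. Moreover, the map
\[
(A,B,A',B')\mapsto\big(\det(A,B),\ \det(A',B)+\det(A,B')\big)
\]
is a submersion except where $A=B=0$. This exception imposes four conditions, while $(x,\tau)$ has three parameters, so it does not occur for generic $(p,q)$. Generic smoothness now gives transversality in this region.

Next consider $x_2=0$. The line $x_1=0$ is handled by replacing $z$ with $1/z$ and exchanging $p$ and $q$. For generic $(p,q)$, we may assume the following.
\begin{itemize}
\item The curve $q=0$ in $\PP^1\times\PP^1$ is smooth. Its projection to the first factor is simply ramified, with distinct branch points.
\item The $n$ roots $\tau$ of $p(0,\cdot)$ are simple. At each of them, the $m$ roots $\lambda$ of $q(\cdot,\tau)$ are simple, finite and nonzero. They are neither branch points nor roots of $p(\cdot,\tau)$.
\end{itemize}
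By \eqref{eq:lines}, there are two kinds of points of $C$ on $x_2=0$.

At points of the first kind, $p(0,\tau)\ne0$ and $q=\partial_\tau q=0$. Then $\partial_\lambda F\ne0$, $\partial_\tau F=0$ and $\partial_\tau^2F\ne0$, so the equations are transversal.

At points of the second kind, $p(0,\tau)=q(\lambda,\tau)=0$. In the coordinates $(\lambda,\mu,\tau)$, we find
\[
dF=-\frac{q(0,\tau)p(\lambda,\tau)}{\lambda}\,d\mu\ne0,
\qquad
\partial_\lambda\partial_\tau F=\partial_\lambda q(\lambda,\tau)\,\partial_\tau p(0,\tau)\ne0.
\]
Again the equations are transversal.

Birationality is automatic if $n=1$. If $n\ge2$, points of the first kind exist. At the corresponding $x$, the polynomial $F(x,\cdot)$ has one double root and no other multiple root. The finite map $C\to\PP^2$ therefore has a fiber consisting of one reduced point, so it is birational onto its image.
\end{proof}

\section{Recovering $\Theta$ from its Numerical Range}\label{sec:recover}

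In this section, $\Theta$ is regular of degree $(m,n)$ and $\Phi=\tilde r/r$ is rational inner. We write $G(x,\sigma)=F_\Phi(x,\sigma)$. The first lemma reduces the problem to comparing two families of plane curves.

\begin{lemma}\label{lem:descent}
Suppose $\deg_{z_1}\Phi=m$ and $G(x,\sigma)=\kappa(\sigma)F(x,b(\sigma))$, where $\kappa$ and $b$ are rational and $b$ is nonconstant. Then $\Phi$ is a reparametrization of $\Theta$.
\end{lemma}

\begin{proof}
We first show that $b(\T)\subset\T$. For a form $g$, put $g^\#(x)=\overline{g(\bar x_0,\bar x_2,\bar x_1)}$. By \eqref{eq:det} and analytic continuation, $F(\cdot,\tau)^\#$ is proportional to $F(\cdot,1/\bar\tau)$. The same holds for $G$.

Let $b^\#(\sigma)=1/\overline{b(1/\bar\sigma)}$. It follows that $F(\cdot,b(\sigma))$ and $F(\cdot,b^\#(\sigma))$ are proportional for $\sigma\in\T$, and hence for generic $\sigma\in\C$. Differentiating in $\sigma$ shows that $F$ and $\partial_\tau F$ span the same space of forms at $b(\sigma)$ as at $b^\#(\sigma)$. The fibers of $C$ over these two values thus have the same image in $\PP^2$. Since $C\to\Delta$ is birational, $b=b^\#$. So $b(\T)\subset\T$.

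By \eqref{eq:lines}, the polynomials $r(\cdot,\sigma)$ and $\tilde r(\cdot,\sigma)$ are proportional to $p(\cdot,b(\sigma))$ and $q(\cdot,b(\sigma))$, respectively. Hence \eqref{eq:rep} holds with a rational function $u$ that is unimodular on $\T$.

Consider the polynomial-valued rational function $P(\tau)=p(\cdot,\tau)/p(0,\tau)$. It is nonconstant, since otherwise all the forms $F(\cdot,\tau)$ would be proportional, contrary to Lemma~\ref{lem:C}(b). So $P$ has a pole in $\PP^1\setminus\overline\D$. On the other hand, $P(b(\sigma))=r(\cdot,\sigma)/r(0,\sigma)$ has no pole in $\D$.

If $b(\D)$ met $\PP^1\setminus\overline\D$, then some component of $b^{-1}(\PP^1\setminus\overline\D)$ would lie in $\D$, because $b(\T)\subset\T$. That component would map onto $\PP^1\setminus\overline\D$, giving $P\circ b$ a pole in $\D$. Therefore $b$ is a finite Blaschke product.

Finally, a pole of $u$ at $\sigma\in\D$ would force $q(\cdot,b(\sigma))\equiv0$. Then $F(\cdot,b(\sigma))\equiv0$, again contrary to Lemma~\ref{lem:C}(b). So $u$ is a finite Blaschke product.
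\end{proof}

We use the Cayley--Bacharach theorem in the following form \cite[Theorem CB7]{EGH}.
\begin{itemize}
\item[(CB)] Let $Z$ be the intersection scheme of two plane curves of degree $m\ge2$ with no common component. Every proper subscheme of $Z$ imposes independent conditions on forms of degree $2m-3$.
\end{itemize}

The next proposition is the main step. It shows that a family of curves of degree at most $m$ cannot have $\Delta$ in its envelope unless a generic member touches $\Delta$ at the largest possible number of points.

\begin{proposition}\label{prop:fibers}
Suppose $1\le\deg_{z_1}\Phi\le m$ and $h_\Phi(t)=h_\Theta(t)$ for infinitely many $t$. Then $\deg_{z_1}\Phi=m$, and there is an irreducible curve $Y\subset\Delta\times\PP^1$, mapping onto both factors, whose fiber $Y_\sigma\subset\Delta$ has these properties for generic $\sigma$.
\begin{itemize}
\item[a.] $Y_\sigma$ consists of $m^2$ distinct points. It is the complete intersection of $G(\cdot,\sigma)=0$ and $\partial_\sigma G(\cdot,\sigma)=0$.
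\item[b.] If $m\ge2$, these points impose exactly $m^2-1$ conditions on forms of degree $2m-3$.
\item[c.] If $n\ge2$ or $m=1$, then all points of $C$ above $Y_\sigma$ have the same coordinate $\tau=b(\sigma)$, where $b$ is a nonconstant rational function.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: The curve $Y$.}
For each of the given $t$, we have $x_\Phi(t)=x_\Theta(t)\in\Delta$. Lemma~\ref{lem:support}, applied to $\Phi$, gives $\sigma_t\in\T$ with $G=\partial_\sigma G=0$ at $(x_\Theta(t),\sigma_t)$.

For fixed $\sigma\in\T$, the form $G(\cdot,\sigma)$ is nonzero by \eqref{eq:det}, and its degree is less than $\deg\Delta$. It therefore has finitely many zeros on $\Delta$. So each value of $\sigma_t$ occurs only finitely often, and we may discard those $t$ with $\sigma_t\in E_\Phi$.

Some irreducible component $Y$ of the curve $(\Delta\times\PP^1)\cap\{G=0\}$ contains infinitely many of the remaining points. It maps onto both factors. On $Y$, we have $G=\partial_\sigma G=0$ and $d_xG\not\equiv0$.

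Write $G=G'G''$, where $G'$ is irreducible and vanishes on $Y$. Since $d_xG\not\equiv0$ on $Y$, the factor $G''$ does not vanish identically there. Hence $\partial_\sigma G'=0$ on $Y$. The polynomial $G'$ involves $x$, because $\sigma$ is nonconstant on $Y$. It involves $\sigma$, because $\deg\Delta>m$. Thus $G'$ and $\partial_\sigma G'$ are coprime.

For generic $\sigma$, they define a finite scheme $Z_\sigma\subset\PP^2$ containing $Y_\sigma$. It is a complete intersection of two curves of degree $k:=\deg_xG'$, where $1\le k\le m$. If $m=1$, then $Y_\sigma=Z_\sigma$ is one reduced point, and (a) and (c) follow. Assume from now on that $m\ge2$.

\smallskip
\emph{Step 2: Traces of differentials.}
Let $\widetilde Y$ be the normalization of $Y$. Since $C\to\Delta$ is birational, the map $\widetilde Y\to\Delta$ lifts to a nonconstant map $\widetilde Y\to C$. In particular, $\tau$ becomes a nonconstant function on $\widetilde Y$.

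Let $g$ be a form of degree $2m-3$, and let $0\le j\le4n-4$. By Lemma~\ref{lem:C}(a), the section $g(x)\tau^j$ defines a holomorphic differential on $C$. Pull it back to $\widetilde Y$ and take its trace under $\sigma:\widetilde Y\to\PP^1$. The trace is a holomorphic differential on $\PP^1$, so it is zero.

For generic $\sigma$, both maps from $\widetilde Y$ are unramified along the fiber, and $\tau$ is finite there. Choose a representative $x_y\in\C^3$ for each $y\in Y_\sigma$. Evaluating the trace gives
\begin{equation}\label{eq:trace}
\sum_{y\in Y_\sigma}c_y\,\tau(y)^j\,g(x_y)=0,
\end{equation}
where the constants $c_y$ are nonzero and do not depend on $g$ or $j$.

\smallskip
\emph{Step 3: Cayley--Bacharach.}
With $j=0$, equation \eqref{eq:trace} says that $Y_\sigma$ fails to impose independent conditions in degree $2m-3$. If $k<m$, multiply the two equations of $Z_\sigma$ by generic forms of degree $m-k$. This makes $Y_\sigma$ a proper subscheme of a complete intersection of two curves of degree $m$, contradicting (CB). So $k=m$. Then $\deg_{z_1}\Phi=m$, and $G''$ depends only on $\sigma$.

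Applying (CB) again gives $Y_\sigma=Z_\sigma$, which is (a). It also shows that any $m^2-1$ of the points impose independent conditions. This is (b), and it means that the linear relation among the evaluations $g\mapsto g(x_y)$ is unique up to a scalar.

If $n\ge2$, then \eqref{eq:trace} also holds with $j=1$. So $(c_y\tau(y))_y$ is a scalar multiple of $(c_y)_y$. Hence $\tau$ is constant on generic fibers of $\sigma$, which gives (c).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Theta$ be regular of degree $(m,n)$, with $n\ge2$ or $m=1$. Let $\Phi$ be any rational inner function with $1\le\deg_{z_1}\Phi\le m$. Then the following are equivalent: {\rm(a)} $h_\Phi(t)=h_\Theta(t)$ for infinitely many $t$; {\rm(b)} $\W_\Phi=\W_\Theta$; {\rm(c)} $\Phi$ is a reparametrization of $\Theta$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:BG} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is immediate. Assume (a).

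For generic $\sigma$, let $L_\sigma$ be the span of $G(\cdot,\sigma)$ and $\partial_\sigma G(\cdot,\sigma)$. By Proposition~\ref{prop:fibers}(a) and Noether's $AF+BG$ theorem, $L_\sigma$ is the space of all forms of degree $m$ vanishing on $Y_\sigma$. By part (c) of that proposition, it contains both $F(\cdot,b(\sigma))$ and $(\partial_\tau F)(\cdot,b(\sigma))$. Write
\[
F(\cdot,b(\sigma))=\alpha(\sigma)G(\cdot,\sigma)+\beta(\sigma)\,\partial_\sigma G(\cdot,\sigma),
\]
with $\alpha$ and $\beta$ rational. Differentiating gives $\beta\,\partial_\sigma^2G\in L_\sigma$.

If $\beta\not\equiv0$, then $L_\sigma$ is closed under differentiation in $\sigma$, and so it is independent of $\sigma$. Then $Y_\sigma$ is independent of $\sigma$, which is impossible because $Y$ maps onto $\Delta$. Thus $\beta\equiv0$, and Lemma~\ref{lem:descent} applies.
\end{proof}

Let $S^2_\Theta$ be the compressed shift obtained by exchanging the two variables. We can now answer Question~2 of \cite{BQT} for generic functions.

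\begin{corollary}\label{cor:both}
Let $\Theta$ be generic of degree $(m,n)$, with $m,n\ge2$. Suppose $\Phi$ is rational inner of degree at most $(m,n)$, and $\Clos\W(S^j_\Phi)=\Clos\W(S^j_\Theta)$ for $j=1,2$. Then $\Phi=c\,\Theta$ for some $c\in\T$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} in each variable and compare degrees. This gives
\[
\Phi=c\,\Theta(z_1,b(z_2))=c'\,\Theta(a(z_1),z_2),
\]
where $c,c'\in\T$ and $a,b$ are automorphisms of $\D$. It suffices to show that, for generic $\Theta$, this forces $b$ to be the identity.

The zeros in $\D$ of all the slices $\Theta_\tau$, $\tau\in\T$, form a nonempty compact set invariant under $a$. So $a$ has a fixed point in $\D$, and likewise so does $b$. Move these fixed points to $0$. The new denominator then satisfies $p(\zeta z_1,\omega z_2)=p(z_1,z_2)$ for some $\zeta,\omega\in\T$, since $p(0,0)\ne0$.

If $b$ is not the identity, then $\omega\ne1$. For each $0\le i\le m$, one of the monomials $z_1^i$, $z_1^iz_2$ is then absent from $p$. This imposes at least six real conditions, while the fixed points supply four real parameters. The original polynomial therefore lies in a semialgebraic set of positive codimension.
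\end{proof}

On a nonempty open set of functions of each degree, no assumption on $\Phi$ is needed.

\begin{corollary}\label{cor:small}
Let $\Theta$ be as in Theorem~\ref{thm:main}, and suppose $w(S^1_\Theta)<\cos\frac{\pi}{m+2}$. Then every rational inner $\Phi$ with $\W_\Phi=\W_\Theta$ is a reparametrization of $\Theta$.
\end{corollary}

\begin{proof}
Let $k=\deg_{z_1}\Phi$. A Poncelet polygon of a slice of $\Phi$ has $k+1$ sides, so one side has distance at least $\cos\frac{\pi}{k+1}$ from the origin. That side touches the numerical range of the slice. Hence $w(S^1_\Phi)\ge\cos\frac{\pi}{k+1}$, which forces $k\le m$.
\end{proof}

The inequality holds for all $p$ near the constant $1$, since $\Theta=z_1^mz_2^n$ has $w(S^1_\Theta)=\cos\frac\pi{m+1}$.

\begin{example}
The restriction on $\deg_{z_1}\Phi$ cannot simply be deleted from Theorem~\ref{thm:main}. For $p=1+z_1z_2/2$ and degree $(1,1)$, we have $F=\frac12x_1+\tau x_0+\frac12\tau^2x_2$. Its discriminant is a smooth conic, so $\Theta$ is regular. The set $\W_\Theta$ is the closed disk of radius $\frac12$ about $0$, and so is $\W_\Phi$ for $\Phi=z_1^2$.
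\end{example}

\section{Functions of Degree $(m,1)$ and their Twins}\label{sec:twin}

\subsection{The twin}
Let $p\in\Omega_{m,1}$. After an automorphism of $\D$ in the variable $z_2$, we may assume that $p(0,\cdot)$ is constant. Then
\[
p=p_0(z_1)+z_1z_2\,p_1(z_1),\qquad \deg p_0\le m,\quad\deg p_1\le m-1.
\]
Let $\tilde p_0$ and $\tilde p_1$ be the reflections in degrees $m$ and $m-1$, respectively. Define
\[
p^\dagger=p_0(z_1)+z_1z_2\,\tilde p_1(z_1).
\]
The condition $p\in\Omega_{m,1}$ says that $p_0$ has no zeros on $\overline\D$ and that $|p_1|<|p_0|$ on $\T$. So $p^\dagger\in\Omega_{m,1}$ as well. Its rational inner function $\Theta^\dagger$ is the \emph{twin} of $\Theta$.

It is convenient to write
\begin{equation}\label{eq:gamma}
\begin{bmatrix}z\,q(z,\tau)\\ p(z,\tau)\end{bmatrix}
=\gamma(z)\begin{bmatrix}1\\ \tau\end{bmatrix},
\qquad
\gamma=\begin{bmatrix}z\tilde p_1&z\tilde p_0\\ p_0&zp_1\end{bmatrix}.
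\end{equation}
The matrix belonging to the twin is $J\gamma^TJ$, where $J$ exchanges the two coordinates.

\begin{proposition}\label{prop:twin}
We have $\W_{\Theta^\dagger}=\W_\Theta$. If $p_1$ and $\tilde p_1$ are linearly independent, then $\Theta^\dagger$ is not a reparametrization of $\Theta$.
\end{proposition}

\begin{proof}
For $\lambda,\tau,\alpha\in\T$,
\[
\lambda\Theta(\lambda,\tau)=\alpha
\quad\Longleftrightarrow\quad
\lambda\Theta^\dagger(\lambda,-\bar\alpha)=-\bar\tau,
\]
because each equation says that $(1,-\alpha)\gamma(\lambda)(1,\tau)^T=0$. Thus the slices of $\Theta$ and of $\Theta^\dagger$ produce the same two-parameter family of Poncelet polygons. By Lemma~\ref{lem:det} and Theorem~\ref{thm:BG}, $h_\Theta(t)$ is the largest $h$ for which the line $\re(e^{-it}\zeta)=h$ passes through two vertices of one of these polygons. Hence $h_\Theta=h_{\Theta^\dagger}$.

Suppose \eqref{eq:rep} holds with $\Phi=\Theta^\dagger$. Comparing degrees shows that $u$ is constant and $b$ is an automorphism. Since $p(0,\cdot)$ and $p^\dagger(0,\cdot)$ are constant, $b$ is a rotation. Then $\tilde p_1$ is a multiple of $p_1$.
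\end{proof}

\subsection{There are no other solutions}
Let $m\ge2$. For any $2\times2$ matrix $\gamma$ with entries in $V$, let $F_\gamma(x,\tau)$ be the Bezoutian of the two entries of $\gamma\,(1,\tau)^T$. Let $D_\gamma$ be its discriminant in $\tau$, and set
\[
f_\gamma=\det\gamma,\qquad
Q_\gamma(\lambda,\mu)=\operatorname{tr}\big(\operatorname{adj}\gamma(\lambda)\,\gamma(\mu)\big).
\]
Thus $Q_\gamma$ is obtained by polarizing the determinant.

For a $2\times2$ matrix $N$ and $v=(1,\tau)^T$, the quadratic $\det(v,Nv)$ has discriminant $(\operatorname{tr}N)^2-4\det N$. Taking $N=\gamma(\lambda)^{-1}\gamma(\mu)$ gives
\begin{equation}\label{eq:Q}
(\lambda-\mu)^2D_\gamma(\lambda,\mu)=Q_\gamma(\lambda,\mu)^2-4f_\gamma(\lambda)f_\gamma(\mu).
\end{equation}
Also $Q_\gamma(\lambda,\lambda)=2f_\gamma(\lambda)$ and $\partial_\mu Q_\gamma(\lambda,\lambda)=f_\gamma'(\lambda)$. Consequently,
\begin{equation}\label{eq:root}
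f_\gamma(\lambda)=0\quad\Longrightarrow\quad
D_\gamma(\lambda,\cdot)\text{ is a square, and }D_\gamma(\lambda,\lambda)=f_\gamma'(\lambda)^2.
\end{equation}
We regard $f_\gamma$ and $D_\gamma(\lambda,\cdot)$ as binary forms of degrees $2m+2$ and $2m$. The formulas are compatible with M\"obius changes of $z$, so $\lambda=\infty$ needs no separate treatment.

\begin{lemma}\label{lem:star}
For generic $\Theta$ of degree $(m,1)$, the matrix $\gamma$ in \eqref{eq:gamma} has the following properties. Its entries are linearly independent, $f_\gamma$ has $2m+2$ distinct roots, and $D_\gamma(\lambda,\cdot)$ is a square only if $f_\gamma(\lambda)=0$.
\end{lemma}

\begin{proof}
First let $\gamma$ range over all matrices with entries in $V$. The first two properties are generic, since $\dim V\ge4$.

Fix $\lambda$ with $f_\gamma(\lambda)\ne0$, and write $\gamma(\lambda)^{-1}\gamma(\mu)=I+(\mu-\lambda)R(\mu)$. Here $R$ is an arbitrary matrix polynomial of degree at most $m$. Up to a nonzero constant,
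\[
D_\gamma(\lambda,\cdot)=X^2+4R_{12}R_{21},\qquad X=R_{11}-R_{22}.
\]
If this equals $W^2$, then $(W-X)(W+X)=4R_{12}R_{21}$. When the product is nonzero, $X$ and $W$ determine $(R_{12},R_{21})$ up to one scalar and finitely many choices. Otherwise $R_{12}=0$ or $R_{21}=0$. So these triples $(X,R_{12},R_{21})$ form a set of dimension at most $2m+3$ in a space of dimension $3m+3$. The codimension is at least $m\ge2$, and $\lambda$ has only one parameter. Hence the third property is generic too.

All three properties are invariant under M\"obius changes of $z$ and under multiplication of $\gamma$ on either side by constant invertible matrices. For generic $\gamma$, move two roots of $f_\gamma$ to $0$ and $\infty$, and use the left null vectors there to change rows. The first row then vanishes at $0$, and the second has degree at most $m$. These are exactly the matrices arising from independent polynomials $p$ and $q$. So the properties are generic in that family as well, and we conclude as in Proposition~\ref{prop:generic}.
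\end{proof}

\begin{theorem}\label{thm:twin}
Let $\Theta$ be generic of degree $(m,1)$, with $m\ge2$, and let $\Phi$ be rational inner with $1\le\deg_{z_1}\Phi\le m$. Then $h_\Phi(t)=h_\Theta(t)$ for infinitely many $t$ if and only if $\Phi$ is a reparametrization of $\Theta$ or of $\Theta^\dagger$. The twin is not a reparametrization of $\Theta$.
\end{theorem}

\begin{proof}
We assume that $\Theta$ is regular and satisfies Lemma~\ref{lem:star}. Proposition~\ref{prop:twin} gives the ``if'' direction and the last assertion. The curve $\Delta=\{D_\gamma=0\}$ is smooth of degree $2m$. By \eqref{eq:Q}, the twin has the same discriminant, so it is also regular.

Suppose the support functions agree infinitely often, and apply Proposition~\ref{prop:fibers}. Differentiating $G=0$ along $Y$ and using $\partial_\sigma G=0$, we see that $G(\cdot,\sigma)$ vanishes to second order on $\Delta$ at each point of $Y_\sigma$. By B\'ezout's theorem, its divisor on $\Delta$ is $2Y_\sigma$.

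The divisors $Y_\sigma$ are parametrized by $\PP^1$, so they belong to a single line bundle. The canonical series of $\Delta$ is cut out by forms of degree $2m-3$. By Proposition~\ref{prop:fibers}(b) and Riemann--Roch, the line bundle therefore has exactly two independent sections $s_0,s_1$. Thus $Y_\sigma$ is the divisor of $s_0+b(\sigma)s_1$ for a nonconstant rational function $b$.

Sections of $\OO_\Delta(m)$ extend uniquely to forms of degree $m$. Hence
\[
G(x,\sigma)=\kappa(\sigma)\,\widehat G(x,b(\sigma)),\qquad
\widehat G(x,\xi)=G_0(x)+\xi G_1(x)+\xi^2G_2(x),
\]
where $\widehat G|_\Delta=(s_0+\xi s_1)^2$. The forms $G_0,G_1,G_2$ are linearly independent. The discriminant $G_1^2-4G_0G_2$ vanishes on $\Delta$. It is not identically zero, because $G(\cdot,\sigma)$ and $\partial_\sigma G(\cdot,\sigma)$ have finitely many common zeros. So it is a nonzero multiple of $D_\gamma$.

Each form $\widehat G(\cdot,\xi)$ is a Bezoutian, so these forms trace out a conic in the Grassmannian of two-planes in $V$. The tautological bundle pulls back to $\OO(-1)\oplus\OO(-1)$ or to $\OO\oplus\OO(-2)$. In the second case, all the two-planes contain a fixed nonzero $a\in V$. Then $G_0,G_1,G_2$ all vanish at the point $x$ given by a pair of roots of $a$, and $\Delta$ is singular there. So the first case holds. This means that $\widehat G=F_\delta$ for some matrix $\delta$ with entries in $V$, and $D_\delta=c_0D_\gamma$ with $c_0\ne0$.

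By \eqref{eq:root} and Lemma~\ref{lem:star}, every root $\lambda$ of $f_\delta$ is a root of $f_\gamma$. It is simple, because $f_\delta'(\lambda)^2=c_0f_\gamma'(\lambda)^2\ne0$. Hence $f_\delta=cf_\gamma$ with $c^2=c_0$. Now \eqref{eq:Q} gives $Q_\delta=\pm cQ_\gamma$, and setting $\lambda=\mu$ shows that the sign is positive.

The entries of $\gamma$ are independent, so the kernel $Q_\gamma$ has rank four. The entries of $\delta$ therefore span the same space as those of $\gamma$. Moreover, $\delta$ is the image of $\gamma$ under a linear map of the $2\times2$ matrices that multiplies the determinant by $c$. By Frobenius's classical description of such maps,
\[
\delta=L_1\gamma L_2\qquad\text{or}\qquad\delta=L_1\gamma^TL_2,
\]
with $L_1,L_2$ constant and invertible. Thus $\widehat G(\cdot,\xi)$ is proportional to $F_\Theta$ or to $F_{\Theta^\dagger}$, evaluated at a M\"obius image of $\xi$. Lemma~\ref{lem:descent} completes the proof.
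\end{proof}

\section{The Possible Shapes of the Numerical Range}\label{sec:shape}

For a square matrix-valued rational inner function $\Theta$, define $\mathcal K_\Theta$ in the vector-valued Hardy space. Take $\mathcal S_2$ to be its largest $z_2$-invariant subspace, and define $S^1_\Theta$ and $\W_\Theta$ as before. We will use the formula of Bebiano and Spitkovsky \cite{BS}: for a continuous matrix function $\Psi$ on $\T$,
\begin{equation}\label{eq:BS}
\Clos\W(T_\Psi)=\Conv\bigcup_{\tau\in\T}\W(\Psi(\tau)).
\end{equation}
If $\Psi$ is rational, this set is semialgebraic by the Carath\'eodory and Tarski--Seidenberg theorems. For standard facts on semialgebraic sets, see \cite{BCR}.

\begin{theorem}\label{thm:shape}
Let $K\subset\C$ be nonempty, compact and convex.
\begin{itemize}
\item[a.] $K=\Clos\W(T_\Psi)$ for a matrix trigonometric polynomial $\Psi$ if and only if $K$ is semialgebraic.
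\item[b.] $K=\Clos\W(T_\Psi)$ for an analytic matrix polynomial $\Psi$ if and only if $K$ is semialgebraic and rounded.
\item[c.] If $K\subset\D$, then $K=\W_\Theta$ for a matrix-valued rational inner function $\Theta$ on $\D^2$ if and only if $K$ is semialgebraic and rounded.
\end{itemize}
\end{theorem}

We prepare the proof in three parts.

\subsection{Analytic symbols give rounded sets}

\begin{proposition}\label{prop:round}
Let $H$ be a matrix function holomorphic near $\overline\D$, and let $K=\Clos\W(T_H)$. If $H$ has no constant $1\times1$ orthogonal direct summand, then $K$ is the Minkowski sum of a compact convex set and a disk of positive radius. In every case, $K$ is rounded.
\end{proposition}

\begin{proof}
The second claim follows from the first by splitting off the constant summands. So assume there are none.

Consider $\psi(\tau,v)=\langle H(\tau)v,v\rangle$ on the product of $\T$ with the unit sphere. We claim that $d\psi\ne0$ wherever $\psi\in\partial K$. Suppose this fails at $(\tau,v)$. After a translation and a rotation, we may assume that $\psi(\tau,v)=0$ and that $\re H\ge0$ on $\T$, hence on $\overline\D$.

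Differentiating in $v$ gives $H(\tau)v=H(\tau)^*v=0$. Differentiating in $\tau$ shows that $g(z)=\langle H(z)v,v\rangle$ has a double zero at $\tau$. Since $\re g\ge0$, Hopf's lemma gives $\re g\equiv0$. Then $(\re H(z))v=0$ for all $z\in\overline\D$. So $H(z)v=-H(z)^*v$ is both holomorphic and antiholomorphic. It is therefore constant, and hence zero. This makes $\C v$ a constant summand, which proves the claim.

By compactness, $\|d\psi\|\ge\epsilon>0$ on $\psi^{-1}(\partial K)$. The second derivatives of $\psi$ along unit-speed geodesics are bounded by some $L>0$.

Let $h$ be the support function of $K$. Fix $t$, and choose a point at which $\re(e^{-it}\psi)=h(t)$. Along a suitable geodesic through this point, $\psi$ traces a curve $\zeta(s)$ in $K$ with $e^{-it}\zeta'(0)=i\eta$, where $\eta\ge\epsilon$. For all real $s$ and $\theta$,
\[
h(t+\theta)\ge\re\big(e^{-i(t+\theta)}\zeta(0)\big)+s\eta\sin\theta-\tfrac12Ls^2.
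\]
Maximize over $s$, and add the inequalities for $\theta$ and $-\theta$. The result is
\[
h(t+\theta)+h(t-\theta)-2h(t)\cos\theta\ge\frac{\epsilon^2}{L}\sin^2\theta.
\]
Dividing by $\theta^2$ and letting $\theta\to0$ gives $h''+h\ge\rho:=\epsilon^2/L$ in the sense of distributions. So $h-\rho$ is the support function of a compact convex set.
\end{proof}

\subsection{From curves of matrices to Toeplitz operators}
A semialgebraic curve usually has no rational parametrization. The next lemma shows that a matrix symbol can take the place of one.

\begin{lemma}\label{lem:ahlfors}
Let $\Gamma$ be a nonempty compact semialgebraic set of $k\times k$ matrices, of dimension at most one. There is a matrix trigonometric polynomial $\Psi$ with
\[
\Clos\W(T_\Psi)=\Conv\bigcup_{A\in\Gamma}\W(A),
\qquad
\|\Psi\|_\infty\le\max_{A\in\Gamma}\|A\|.
\]
If all matrices in $\Gamma$ are upper triangular with the same diagonal, then $\Psi$ can be chosen to be an analytic polynomial.
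\end{lemma}

\begin{proof}
Normalize the irreducible components of the real Zariski closure of $\Gamma$. This expresses $\Gamma$ as a finite union of points and of sets $A(I)$ of the following kind. The set $I$ is a closed arc of real points on a smooth projective real curve $X$. The matrix function $A$ is meromorphic on $X$ and finite on $I$, and $A^*|_I$ also extends to a meromorphic function $A^\sharp$ on $X$. Points are handled by constant symbols. By taking direct sums, we may assume $\Gamma=A(I)$.

Cut $X$ along $I$, using a square root as the local coordinate at each endpoint. The result is a compact bordered Riemann surface $R$ whose boundary maps onto $I$. The functions $A$ and $A^\sharp$ are meromorphic on $R$ and have no poles on $\partial R$.

Ahlfors's theorem \cite{Ah} provides, for each interior point of $R$, a holomorphic function on $R$ that is unimodular on $\partial R$ and vanishes at that point. A finite product of such functions gives a nonconstant $u$, unimodular on $\partial R$, such that $uA$ and $uA^\sharp$ are holomorphic.

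Let $H^2(R)\subset L^2(\partial R)$ be the Hardy space for harmonic measure. Multiplication by $u$ on $H^2(R)\otimes\C^k$ is a pure isometry $U$, and its range has finite codimension $N$. We may therefore identify this space with $H^2(\D)\otimes\C^N$ so that $U$ becomes multiplication by $z$.

Let $T$ be the compression of multiplication by $A$ to this space. Then $U^*TU=T$, so $T=T_\Psi$ for a bounded matrix symbol $\Psi$. Also $TU=M_{uA}$ and $T^*U=M_{uA^\sharp}$ commute with $U$. Thus $z\Psi$ and $z\Psi^*$ are analytic, and
\[
\Psi=\Psi_{-1}\bar z+\Psi_0+\Psi_1z.
\]
The norm bound follows from $\|\Psi\|_\infty=\|T\|$.

Since $\langle Tf,f\rangle=\int_{\partial R}\langle Af,f\rangle$, the set $\W(T)$ lies in the stated convex hull. Conversely, fix $y\in\partial R$ and a unit vector $v$. Let $g$ be a function in the algebra of $R$ that peaks at $y$. The normalized vectors $g^jv$ give points of $\W(T)$ tending to $\langle A(y)v,v\rangle$. This proves the equality.

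In the triangular case, replace $A$ by $\Lambda^{-1}A\Lambda$, where $\Lambda=\operatorname{diag}(1,u,\dots,u^{k-1})$. On $\partial R$, this is a pointwise unitary conjugation. The new entries $u^{j-i}A_{ij}$ are holomorphic on $R$, so the new operator $T$ commutes with $U$. So does $T^*U^k$. Hence $\Psi$ is an analytic polynomial of degree at most $k$.
\end{proof}

To use the triangular case, we need matrices with a prescribed diagonal whose numerical range passes through a prescribed point. Matrices of size three are enough.

\begin{lemma}\label{lem:three}
There is $\eta>0$ such that, whenever $|\omega-1|<\eta$, some strictly upper triangular $3\times3$ matrix $N_\omega$ satisfies $\|N_\omega\|\le2$ and
\[
\omega\in\W(N_\omega)\subset\{\zeta:|\zeta-(\omega-2)|\le2\}.
\]
\end{lemma}

\begin{proof}
For real $(a,\beta)$ near $(\sqrt2,0)$, let $h(t)$ be the support function of the numerical range of
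\[
N=\begin{bmatrix}0&a&i\beta\\0&0&a\\0&0&0\end{bmatrix}.
\]
When $\beta=0$, the largest eigenvalue of $\re(e^{-it}N)$ is simple and equals $a/\sqrt2$. Its unit eigenvector is $(1/2,\ e^{it}/\sqrt2,\ e^{2it}/2)$. So $h$ is real analytic in $(t,a,\beta)$, and first-order perturbation theory gives
\[
h(t)=\frac a{\sqrt2}-\frac\beta4\sin t+O(\beta^2).
\]
By the inverse function theorem, the boundary point $h(0)+ih'(0)$ takes every value $\omega$ near $1$. We may also assume that $\|N\|\le2$ and $h''+h<2$.

Put $g(t)=2+\re((\omega-2)e^{-it})-h(t)$. Then $g(0)=g'(0)=0$ and $g''+g>0$. Hence, for $|t|\le\pi$,
\[
g(t)=\int_0^t\sin(t-s)\,\big(g''(s)+g(s)\big)\,ds\ge0.
\]
This is the required inclusion.
\end{proof}

\subsection{Matrix-valued inner functions}

\begin{lemma}\label{lem:matrix}
Let $\begin{bmatrix}U_{11}&U_{12}\\U_{21}&H\end{bmatrix}$ be a rational inner matrix function of $z_2$, with square diagonal blocks. Suppose that $H(\tau)$ has no unimodular eigenvalue for almost every $\tau\in\T$, and set
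\begin{equation}\label{eq:real}
\Theta=U_{11}+z_1U_{12}(I-z_1H)^{-1}U_{21}.
\end{equation}
Then $\W_\Theta=\Clos\W(T_{H^*})$.
\end{lemma}

\begin{proof}
For almost every $\tau$, equation \eqref{eq:real} is a minimal unitary realization of $\Theta_\tau$. Thus the map
\[
v\mapsto U_{12}(\tau)(I-z_1H(\tau))^{-1}v
\]
is unitary onto the model space of $\Theta_\tau$, and it intertwines $H(\tau)$ with the backward shift.

A Hardy function $f$ lies in $\mathcal S_2$ exactly when it is orthogonal to $\Theta z_1^jz_2^lv$ for all $j\ge0$, $l\in\mathbb Z$ and constant vectors $v$. Equivalently, $f(\cdot,\tau)$ lies in the model space of $\Theta_\tau$ for almost every $\tau$. Integrating over $\tau$ and using \eqref{eq:BS} gives $\W_\Theta\subset\Clos\W(T_{H^*})$.

Conversely, let $g$ be a vector-valued Hardy function of $z_2$, and put $f=U_{12}(I-z_1H)^{-1}g$. Then $f\in\mathcal S_2$, $\|f\|=\|g\|$ and $\langle S^1_\Theta f,f\rangle=\langle T_{H^*}g,g\rangle$.
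\end{proof}

\subsection{The Proof of Theorem~\ref{thm:shape}}

\begin{proof}
(a) Necessity follows from \eqref{eq:BS}. For sufficiency, apply Lemma~\ref{lem:ahlfors} to $\Gamma=\partial K$, viewed as a set of $1\times1$ matrices.

\smallskip
(b) Necessity follows from \eqref{eq:BS} and Proposition~\ref{prop:round}. Conversely, let $K$ be semialgebraic and rounded, with radius $\rho$. Fix $0<\varepsilon\le\rho/2$. Choose a finite set $\mathcal N\subset K$ such that every point of $K$ is at distance less than $\eta\varepsilon$ from $\mathcal N$.

Let $e$ be an extreme point lying in a disk of radius $\rho$ contained in $K$. Then $e$ is on the boundary of that disk. Let $\nu$ be the outer unit normal there, and choose $c\in\mathcal N$ with $|e-\varepsilon\nu-c|<\eta\varepsilon$. Put
\[
\omega=\frac{e-c}{\varepsilon\nu},\qquad A=cI+\varepsilon\nu N_\omega.
\]
By Lemma~\ref{lem:three}, $\W(A)$ contains $e$ and lies in the disk with center $e-2\varepsilon\nu$ and radius $2\varepsilon$. Thus
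\begin{equation}\label{eq:select}
A-cI\text{ is strictly upper triangular},\qquad
\|A-cI\|\le2\varepsilon,\qquad
e\in\W(A)\subset K.
\end{equation}

For fixed $c\in\mathcal N$, the pairs $(e,A)$ with $e\in\partial K$ that satisfy \eqref{eq:select} form a semialgebraic set. Choose a semialgebraic section $e\mapsto A(e)$ over its projection to $\partial K$, and let $\Gamma_c$ be the closure of the image. This set is compact and semialgebraic, of dimension at most one. Each of its matrices is upper triangular with diagonal $cI$, and has numerical range in $K$.

Apply Lemma~\ref{lem:ahlfors} to each nonempty $\Gamma_c$. Let $\Psi$ be the direct sum of the resulting analytic polynomials and of the finitely many exceptional extreme points, regarded as constants. Then $\Clos\W(T_\Psi)$ lies in $K$ and contains every extreme point of $K$. So it equals $K$. Moreover,
\begin{equation}\label{eq:norm}
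\|\Psi\|_\infty\le\max_{\zeta\in K}|\zeta|+2\varepsilon.
\end{equation}

\smallskip
(c) Kummert's minimality theorem \cite{Kn} gives every square matrix-valued rational inner function $\Theta$ a finite unitary realization whose $z_1$-block has the smallest possible size. That size is the maximum, over $\tau\in\T$, of the minimal realization size of $\Theta_\tau$. Eliminating the $z_2$-block gives \eqref{eq:real}, and this realization of $\Theta_\tau$ is minimal for at least one $\tau$. Minimality is a rank condition on a rational matrix function, so it holds for all but finitely many $\tau$. For those $\tau$, the matrix $H(\tau)$ has no unimodular eigenvalue. Lemma~\ref{lem:matrix}, equation \eqref{eq:BS} and Proposition~\ref{prop:round} now show that $\W_\Theta$ is semialgebraic and rounded.

Conversely, let $K\subset\D$ be semialgebraic and rounded. Apply (b) to the complex conjugate of $K$, with $\varepsilon$ small. By \eqref{eq:norm}, this gives a matrix polynomial $H$ with $\|H\|_\infty<1$ and $\Clos\W(T_{H^*})=K$. The matrix Fej\'er--Riesz theorem gives square matrix polynomials $B_1,B_2$ with
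\[
B_1^*B_1=I-H^*H,\qquad B_2B_2^*=I-HH^*\qquad\text{on }\T.
\]
The rational matrix function that agrees on $\T$ with
\[
\begin{bmatrix}-(B_1^*)^{-1}H^*B_2&B_1\\ B_2&H\end{bmatrix}
\]
is unitary there. Multiply its first block column by a scalar Blaschke product that cancels all poles in $\D$. The result is inner, and Lemma~\ref{lem:matrix} gives a rational inner function $\Theta$ with $\W_\Theta=K$.
\end{proof}

\begin{remark}\label{rem:scalar}
Suppose $\Theta$ is scalar valued. If $m\ge2$, the operators $S_{\Theta_\tau}$ have no reducing eigenvector. So Theorem~\ref{thm:BG} and Proposition~\ref{prop:round} show that, for every scalar rational inner function, $\W_\Theta$ is either a point or a semialgebraic convex body with $C^{1,1}$ boundary. In particular, it has no corners unless it is a point.

Not every such body occurs. If $w(S^1_\Theta)<\frac12$, the proof of Corollary~\ref{cor:small} forces $m=1$. The extreme points of $\W_\Theta$ then lie on the rational curve $M(\T)$. Since the Fermat quartic has genus three, for small $\varepsilon>0$ the set
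\[
\{x+iy:x^4+y^4\le\varepsilon\}
\]
equals $\W_\Theta$ for a matrix-valued rational inner function, but for no scalar one.
\end{remark}

\end{document}
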